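# A short proof that every closed interval of $\mathcal F$-Borel complexities is attained

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovařík proved that for every closed interval $I\subset[2,\omega_1]$ there is a Tychonoff space whose $\mathcal F$-Borel complexities in its compactifications form exactly $I$. We give a short proof. From an analytic set $B$ we build a space with one non-isolated point which is $F_{\sigma\delta}$ in its Čech–Stone compactification, and whose largest complexity equals the classical complexity of $B$. Taking $B$ universal produces all the intermediate values. Only textbook results are quoted.

## 1. Introduction

All spaces are Tychonoff. Let $\mathcal F_0(Y)$ be the family of closed subsets of $Y$. For $0<\gamma<\omega_1$, let $\mathcal F_\gamma(Y)$ consist of the countable unions (if $\gamma$ is odd) or countable intersections (if $\gamma$ is even) of sets from the earlier classes. Thus $\mathcal F_1=F_\sigma$ and $\mathcal F_2=F_{\sigma\delta}$. Let $\mathcal F_{\omega_1}(Y)$ consist of the Suslin sets $\bigcup_{\sigma\in\omega^\omega}\bigcap_n F_{\sigma|n}$, where all $F_s$ are closed. For $A\in\mathcal F_{\omega_1}(Y)$ put
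$$\operatorname{cx}(A,Y)=\min\{\gamma: A\in\mathcal F_\gamma(Y)\}.$$
Let $\operatorname{Compl}(X)$ be the set of values of $\operatorname{cx}(X,L)$ as $L$ ranges over the compactifications of $X$.

**Theorem** (Kovařík [6]; [7, Chapter IV, Theorem 2.2]). *Whenever $2\le\xi\le\eta\le\omega_1$, there is a space $X$ with $\operatorname{Compl}(X)=[\xi,\eta]$.*

### Previous work

Talagrand [9] constructed a space with $\{2,\omega_1\}\subset\operatorname{Compl}(X)$. Kovařík [5] computed the largest complexity of certain spaces arising from that construction, and proved the Theorem in [6]. Both papers are included in the thesis [7], whose numbering we follow.

The only proofs known to me are the two in [6, 7]. Both rest on Talagrand's almost disjoint family of transfinitely defined "broom sets", whose key properties are quoted from [9]. The lower bounds come from a transfinite Baire category argument. The upper bounds use tree derivatives and a theory of regular representations, and the compactifications come from a theory of amalgamation spaces. The left endpoint uses an absoluteness theorem of Holický and Spurný [2].

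### What is new

We use a different space and need none of this machinery. The new result is Proposition 2, which transfers the complexity of an arbitrary analytic set to a space with one non-isolated point. No rank has to be computed, because the classical hierarchy theorem supplies the exact values. The same argument handles even, odd and limit ordinals, as well as $\omega_1$. It also settles a case left open in [7]; see the final remark.

Several ideas are borrowed.

- Defining a space with one non-isolated point by an almost disjoint family, and comparing its two natural compactifications, is due to Talagrand [9]. Proposition 2(ii) is the analogue of his $F_{\sigma\delta}$ result.
- Refining a metric topology by convergent sequences, chosen against a list of countable sets, is the technique of Juhász, Kunen and Rudin [3] and van Douwen [1]. We replace their transfinite recursion by an extra coordinate.
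- Mixing two kinds of compactification, and adding a metrizable summand to move the left endpoint, are ideas from [5, 6].
- Lemma 3 is known. We include a direct proof to keep the paper self-contained.

## 2. Standard facts

Write $C=2^\omega$. We use the following classical results [4, §§14, 22, 25].

The Suslin operation is idempotent and includes countable unions and intersections as special cases. In a compact metric space, $\mathcal F_\gamma$ is $\mathbf\Sigma^0_{1+\gamma}$ or $\mathbf\Pi^0_{1+\gamma}$ for $\gamma<\omega_1$, and $\mathcal F_{\omega_1}$ is the class of analytic sets. For every $\gamma\le\omega_1$, some subset of $C$ has complexity exactly $\gamma$. There is also a *universal* set in $\mathcal F_\gamma(C\times C)$, meaning that every member of $\mathcal F_\gamma(C)$ is one of its vertical sections.

**Closure properties.** In any space, the classes $\mathcal F_\gamma$ increase with $\gamma$. They are stable under finite unions, finite intersections and continuous preimages. If $A\subset N\subset Y$ with $N$ closed, then $\operatorname{cx}(A,N)=\operatorname{cx}(A,Y)$. So in the definition of $\operatorname{Compl}(X)$, we may let $L$ range over all compact spaces containing $X$.

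If $A_1$ and $A_2$ are relatively closed in their union, then $A_i=(A_1\cup A_2)\cap\overline{A_i}$. Hence, for Suslin sets of this kind,
$$\operatorname{cx}(A_1\cup A_2,Y)=\max\{\operatorname{cx}(A_1,Y),\operatorname{cx}(A_2,Y)\}.\tag{1}$$

**Substitution.** Unfolding the definition of a set $A\in\mathcal F_\gamma(Y)$ gives closed sets $F_0,F_1,\dots$ and an expression $\Phi$, built only from unions and intersections, such that $A=\Phi(F_0,F_1,\dots)$. We abbreviate this to $\Phi(F_n)$. The same expression can be evaluated at any sequence of sets, and it has two properties.

- **Class.** If the sets $H_n$ are closed in a space $Y'$, then $\Phi(H_n)\in\mathcal F_\gamma(Y')$. For $\gamma\ge1$ it suffices that they are $F_\sigma$.
- **Monotonicity.** If $y\in\Phi(G_n)$, and $y\in G_n\Rightarrow y'\in H_n$ for every $n$, then $y'\in\Phi(H_n)$.

For countable $\gamma$ both follow at once by induction. For $\gamma=\omega_1$ they follow from the definition and idempotence of the Suslin operation.

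**Comparing two compact spaces.** Suppose that a set $E$ lies in two compact spaces $L$ and $K$, which may induce different topologies on it. The *relation of $E$* is the closure $R$ of $\{(e,e):e\in E\}$ in $L\times K$. Put
$$R(y)=\{p:(y,p)\in R\},\qquad H^R=\{y\in L:R(y)\cap H\neq\emptyset\}\quad(H\subset K).$$
Thus $p\in R(y)$ means that some net in $E$ converges to $y$ in $L$ and to $p$ in $K$. By compactness, $H^R$ is closed whenever $H$ is closed. Each $R(y)$ is compact, and it is nonempty if $E$ is dense in $L$.

## 3. The construction

Let $B$ be a nonempty subset of a compact metric space $M$. Put
$$P=M\times C,\qquad D=B\times C,$$
and fix a compatible metric on $P$. There are only continuum many sequences of countable (possibly empty) subsets of $D$. List them all as
$$(E^z_n)_{n<\omega},\qquad z\in C.$$

Let $p=(x,z)\in P\setminus D$. For each pair of integers $n\le k$ with $p\in\operatorname{cl}_P E^z_n$, pick a point of $E^z_n$ within distance $2^{-k}$ of $p$. Let $A_p\subset D$ be the set of points picked; it may be empty. Then:

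**(a)** Every neighbourhood of $p$ in $P$ contains all but finitely many points of $A_p$.

**(b)** If $p\in\operatorname{cl}_P E^z_n$, then $A_p\cap E_n^z$ is infinite.

Give the set $P$ a new topology, and call the resulting space $\Psi$. The points of $D$ are isolated. The basic neighbourhoods of $p\notin D$ are the sets $\{p\}\cup A$ with $A$ cofinite in $A_p$. By (a), this topology is finer than the metric one, so it is Hausdorff. It is locally compact, since each $\{p\}\cup A_p$ is compact.

A compact subset of $\Psi$ is covered by finitely many points of $D$ and finitely many sets $\{p\}\cup A_p$. So (a) also gives:

**(c)** A compact subset of $\Psi$ has only finitely many accumulation points in the metric space $P$, and none of them lies in $D$.

Let $L_0=\Psi\cup\{\infty\}$ be the one-point compactification of $\Psi$. For $S\subset B$ define the subspace
$$X_S=(S\times C)\cup\{\infty\}\subset L_0.$$
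All its points other than $\infty$ are isolated.

**Lemma 1.** *Let $L$ be any compact space containing $X_S$, and let $R\subset L\times P$ be the relation of $S\times C$. For every $y\in L\setminus\{\infty\}$, the set $R(y)$ is finite, and it meets $S\times C$ if and only if $y\in X_S$.*

*Proof.* If $y\in S\times C$, then $y$ is isolated in $X_S$, so $R(y)=\{y\}$.

Let $y\notin X_S$. Take a neighbourhood $V$ of $y$ whose closure misses $\infty$. Then $X_S\setminus V$ is a neighbourhood of $\infty$ in $X_S$, so $V\cap X_S$ lies in a compact set $Q\subset\Psi$. A net in $S\times C$ converging to $y$ is eventually in $Q$, and it eventually avoids any given point. Hence every point of $R(y)$ is an accumulation point of $Q$ in $P$. By (c), $R(y)$ is finite and misses $D$. ∎

**Proposition 2.** *Let $S\subset B$ and $\gamma\le\omega_1$.*

*(i) If $S\in\mathcal F_\gamma(M)$, then $X_S\in\mathcal F_\gamma(L)$ for every compact $L\supset X_S$.*

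*(ii) If $S$ is analytic, then $X_S$ is $F_{\sigma\delta}$ in its Čech–Stone compactification $\beta X_S$.*

*(iii) If $S$ is relatively closed in $B$ and $X_S\in\mathcal F_\gamma(L_0)$, then $S\in\mathcal F_\gamma(M)$.*

*Proof.* **(i)** Let $R$ be as in Lemma 1. For $H\subset P$ put $H^*=\{\infty\}\cup H^R$. The map $H\mapsto H^*$ sends closed sets to closed sets and commutes with unions. It also commutes with intersections of decreasing sequences. Indeed, $R(y)$ is finite for $y\ne\infty$, and a finite set that meets every term of a decreasing sequence meets its intersection.

All intersections in the definition of the classes, including those in the Suslin operation, can be made decreasing by passing to finite partial intersections. Therefore $H\in\mathcal F_\gamma(P)$ implies $H^*\in\mathcal F_\gamma(L)$. By Lemma 1, $X_S=(S\times C)^*$.

**(ii)** We may assume $S\ne\emptyset$. Take a continuous map $f:\omega^\omega\to P$ with range $S\times C$, and choose $g(d)\in f^{-1}(d)$ for each $d\in S\times C$. For $s\in\omega^{<\omega}$ let
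$$D_s=\{d\in S\times C: g(d)\text{ extends }s\}.$$
With closures taken in $L=\beta X_S$, the set
$$G=\{\infty\}\cup\bigcap_n\bigcup_{s\in\omega^n}\overline{D_s}$$
is $F_{\sigma\delta}$ and contains $X_S$. We show that $G\subset X_S$.

Let $y\in G\setminus\{\infty\}$. For each $n$ choose $s_n\in\omega^n$ with $y\in\overline{D_{s_n}}$. Take a neighbourhood $V$ of $y$ whose closure misses $\infty$. The sets $V\cap D_{s_n}$ are clopen in $X_S$, and each has $y$ in its closure. Disjoint clopen subsets of $X_S$ have disjoint closures in $\beta X_S$, so any two of the sets $D_{s_n}$ meet. Hence there is $\sigma\in\omega^\omega$ with $s_n=\sigma|n$ for all $n$.

By continuity of $f$, every neighbourhood of $f(\sigma)$ in $P$ contains some $D_{\sigma|n}$. Every neighbourhood of $y$ in $L$ meets that set. Thus $f(\sigma)\in R(y)\cap(S\times C)$, and Lemma 1 gives $y\in X_S$.

**(iii)** Write $X_S=\Phi(F_n)$ as in Section 2, with each $F_n$ closed in $L_0$. Every subset of $P$ is separable. So there is $z\in C$ such that, for every $n$, the set $E^z_n$ is a metrically dense subset of $F_n\cap D$. Put
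$$H_n=\{x\in M:(x,z)\in\operatorname{cl}_P E^z_n\},\qquad H=\Phi(H_n).$$
The sets $H_n$ are closed, so $H\in\mathcal F_\gamma(M)$. We claim that $S\subset H\subset B$.

Let $x\in S$ and $p=(x,z)$. Since $p\in D$, we have $p\in F_n\Rightarrow x\in H_n$. As $p\in X_S$, monotonicity gives $x\in H$.

Let $x\in M\setminus B$ and $p=(x,z)$. If $x\in H_n$, then $A_p\cap F_n$ is infinite by (b), so $p\in F_n$ because $F_n$ is closed in $L_0$. Thus $x\in H_n\Rightarrow p\in F_n$. As $p\notin X_S$, monotonicity gives $x\notin H$.

This proves the claim. Since $S$ is closed in $B$, we get $S=H\cap\operatorname{cl}_M S\in\mathcal F_\gamma(M)$. ∎

In particular, for analytic $B$ the space $X_B$ is $F_{\sigma\delta}$ in $\beta X_B$, and
$$\max\operatorname{Compl}(X_B)=\operatorname{cx}(B,M).$$
Any analytic non-Borel set $B$ therefore yields a space like Talagrand's, with $\{2,\omega_1\}\subset\operatorname{Compl}(X_B)$.

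## 4. Proof of the Theorem for $\xi=2$

Let $M=C\times C$, let $B\in\mathcal F_\eta(M)$ be universal, and put $X=X_B$. By Proposition 2(i), $\operatorname{cx}(X,L)\le\eta$ for every compact $L\supset X$.

Fix $\gamma\in[2,\eta]$. By universality there is $u\in C$ such that $S=B\cap(\{u\}\times C)$ has complexity exactly $\gamma$ in $M$. The set $S$ is closed in $B$, and $T=B\setminus(\{u\}\times C)$ is analytic. Proposition 2 gives
$$\operatorname{cx}(X_S,L_0)=\gamma,\qquad \operatorname{cx}(X_T,\beta X_T)\le2.$$

Form a compact space $L_\gamma$ from disjoint copies of $L_0$ and $\beta X_T$ by identifying their two points $\infty$. Inside $L_\gamma$, take the union of $X_S\subset L_0$ and $X_T\subset\beta X_T$. This union is homeomorphic to $X$, because both spaces consist of the closed subspaces $X_S$ and $X_T$ meeting only at $\infty$. By (1),
$$\operatorname{cx}(X,L_\gamma)=\gamma.$$

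In particular $X$ is not $\sigma$-compact, so the values $0$ and $1$ do not occur. Hence $\operatorname{Compl}(X)=[2,\eta]$. ∎

## 5. Moving the left endpoint

The next lemma is due to Holický and Spurný; see [7, Chapter IV, §5.2]. We follow the argument given there, but replace its appeal to [2] by a direct selection of the kind used by Saint Raymond [8] and in [2].

**Lemma 3.** *Let $K$ and $L$ be compactifications of a hereditarily Lindelöf space $Z$, and let $1\le\gamma\le\omega_1$. If $Z\in\mathcal F_\gamma(K)$, then $Z\in\mathcal F_\gamma(L)$.*

*Proof.* Let $R\subset L\times K$ be the relation of $Z$. Both spaces induce the same topology on $Z$. So if $p\in R(y)$ and one of $y,p$ lies in $Z$, then $y=p$.

Write $Z=\Phi(F_n)$ with each $F_n$ closed in $K$. For $y\in L$ define nonempty compact sets by
$$K_0(y)=R(y),\qquad K_{n+1}(y)=\begin{cases}K_n(y)\cap F_n&\text{if this set is nonempty,}\\ K_n(y)&\text{otherwise.}\end{cases}$$
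Pick $r(y)\in\bigcap_nK_n(y)$, and put $W_n=r^{-1}(F_n)$. Then
$$Z=r^{-1}(Z)=\Phi(W_n).$$

We have $y\in W_n$ exactly when $K_n(y)$ meets $F_n$. By induction on $n$, this depends only on which of the finitely many closed sets
$$\Big(\bigcap_{i\in J}F_i\Big)^R,\qquad\emptyset\ne J\subset\{0,\dots,n\},$$
contain $y$. So $W_n$ is a finite union of sets $F\cap U$, with $F$ closed and $U$ open in $L$.

For each such $U$, the Lindelöf set $Z\cap U$ is covered by countably many open sets whose closures lie in $U$. Replacing $U$ by the union of these closures, we obtain an $F_\sigma$ set $H_n$ with $Z\cap W_n\subset H_n\subset W_n$. By monotonicity,
$$Z\subset\Phi(H_n)\subset\Phi(W_n)=Z.$$
Hence $Z=\Phi(H_n)\in\mathcal F_\gamma(L)$. ∎

**Proof of the Theorem.** Choose $Z\subset C$ with $\operatorname{cx}(Z,C)=\xi$. Apply Lemma 3, in both directions, to $\operatorname{cl}_C Z$ and any other compactification of $Z$. Since $\xi\ge2$, this gives $\operatorname{Compl}(Z)=\{\xi\}$.

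Let $X$ be the space from Section 4, and consider the topological sum $X\oplus Z$. By (1), every compact $L\supset X\oplus Z$ satisfies
$$\operatorname{cx}(X\oplus Z,L)=\max\{\operatorname{cx}(X,L),\xi\}\in[\xi,\eta].$$
Each $\gamma\in[\xi,\eta]$ is attained in $L=L_\gamma\oplus C$. Thus $\operatorname{Compl}(X\oplus Z)=[\xi,\eta]$. ∎

**Remark (the other convention at limit ordinals).** The paper [5] uses a different hierarchy. Unions and intersections are interchanged at all countably infinite levels, so that limit classes are additive, and level $\gamma$ is numbered $1+\gamma$.

Our proof never uses the parity of an infinite ordinal, and the facts in Section 2 hold for this hierarchy too. So the Theorem holds for it with the same proof. This recovers the main theorem of [5] (Theorem 5.14 there). It also answers part (i) of the problem that closes [5]: every additive class above $F_{\sigma\delta}$ is the largest complexity of some space that is $F_{\sigma\delta}$ in its Čech–Stone compactification. The finite levels were already covered by [6]. The additive limit levels are explicitly left open in [7, Chapter IV, after Remark 1.8].
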